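\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\def\co{\mathrm{conv}}

\title{Point sets with fewest partial triangulations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kupavskii, Volostnov and Yarovikov proved that $n$ points in general position in the plane have at least as many partial triangulations as a convex $n$-gon, and found all sets that attain this bound. We give a short self-contained proof of both statements.
\end{abstract}

Throughout, $M$ is a set of $n\geq 3$ points in the plane, no three of them collinear. The vertices of $\co(M)$ are the {\it hull vertices} of $M$, and its other points are {\it interior}. A {\it partial triangulation} of $M$ is a triangulation of $\co(M)$ whose vertices belong to $M$. It uses every hull vertex, but may skip interior points. We write $t(M)$ for the number of partial triangulations.

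A convex $n$-gon has $W_n=c_{n-2}$ triangulations, where $c_k=\frac1{k+1}\binom{2k}{k}$ is the $k$-th Catalan number. At an Oberwolfach meeting in 2020, Emo Welzl conjectured that $t(M)\geq W_n$ for every $M$. Kupavskii, Volostnov and Yarovikov \cite{KVY} confirmed this and described the cases of equality. Fern\'andez and Santos \cite{FS} later adapted their argument to obtain the same lower bound for regular triangulations, and an analogous one for regular subdivisions.

The description of the extremal sets uses the following notions from \cite{KVY}.

\begin{defin}
An interior point $P$ is {\it close} to a side $QR$ of $\co(M)$ if $P$ lies in the triangle $QRZ$ for every $Z\in M\setminus\{Q,R\}$. The set $M$ is {\it quasi-convex} if it has no interior point that fails to be close to at least one side.
\end{defin}

\begin{theorem}[\cite{KVY}]\label{thm1}
We have $t(M)\geq W_n$, with equality if and only if $M$ is quasi-convex.
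\end{theorem}

Most of \cite{KVY} is devoted to the equality cases. There, an encoding of closed polygons around an interior point is established by a continuous motion of the points. It is used to reduce the problem to sets with one interior point, which are then analysed separately. A further recursion counts the triangulations of quasi-convex sets. The proof below needs none of these steps. We observe that the count behind the lower bound already gives $W_n$ triangulations of a special form. So the inequality is strict as soon as there is one triangulation of another form, and a point that is not close to any side provides one directly.

Section~\ref{sec1} contains this count. Its plan is due to \cite{KVY}: encode the neighbourhood of a hull vertex by a subset, and apply induction under each concave piece of it. The bookkeeping by runs is as in \cite{FS}. The key bijection, which \cite{KVY} constructs recursively and \cite{FS} quotes, is obtained here by looking at the maximum of a difference of two functions. Section~\ref{sec2} settles the equality cases.

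\section{Proof of the lower bound}\label{sec1}

Put $m=n-3$ and $[m]=\{1,\ldots,m\}$. The {\it runs} of a set $S\subseteq[m]$ are the maximal intervals of consecutive integers in $[m]\setminus S$. Let $w(S)$ be the product of $c_{|I|}$ over all runs $I$ of $S$.

\begin{lemma}\label{lemcat}
We have $\sum_{S\subseteq [m]}w(S)=W_n$, and $c_ac_b\leq c_{a+b}$ for all $a,b\geq0$.
\end{lemma}

\begin{proof}
Label the vertices of a convex $n$-gon $A,0,1,\ldots,m+1$. Exactly $w(S)$ of its triangulations have $S$ as the set of ends of the diagonals from $A$, since each run $I$ leaves an $(|I|+2)$-gon to be triangulated. For $a,b\geq 1$, the product $c_ac_b$ counts the triangulations of a convex $(a+b+2)$-gon that contain one particular diagonal. For $ab=0$ the inequality is trivial.
\end{proof}

Fix a hull vertex $A$ of $M$. Choose coordinates in which $A$ is the origin and the rest of $M$ lies in the half-plane $y>0$. The projective map $(x,y)\mapsto(x/y,1/y)$ of this half-plane takes segments to segments and makes the rays from $A$ vertical, with $A$ infinitely far up. The words left, right, above and below refer to this picture. Let $P_0,\ldots,P_{m+1}$ be the points of $M\setminus\{A\}$ from left to right.

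A {\it polyline} is a polygonal path going left to right from $P_0$ to $P_{m+1}$, with vertices among the $P_i$. There are $2^m$ polylines, and each is the graph of a piecewise linear function. An inner vertex of a polyline $L$ is a {\it valley} if the slope increases there, and a {\it peak} if it decreases. Put
$$S(L)=\{i\in[m]:\ P_i \text{ is a valley of $L$ or lies strictly above } L\}.$$

\begin{lemma}\label{lembij}
The map $L\mapsto S(L)$ is a bijection from polylines to subsets of $[m]$.
\end{lemma}

\begin{proof}
Both families have size $2^m$, so we only check injectivity. Regard two distinct polylines as functions $f$ and $g$, named so that $f>g$ somewhere. Take the leftmost point at which $f-g$ is maximal. It is not an endpoint, and the slope of $f-g$ strictly decreases there. Hence at this point either $f$ has a peak $P_i$, which lies strictly above $g$, or $g$ has a valley $P_i$, which lies strictly below $f$. In both cases $i\in S(g)\setminus S(f)$.
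\end{proof}

The {\it fan} of $L$ consists of the triangles spanned by $A$ and the edges of $L$. It fills the region above $L$. In any partial triangulation, the triangles at $A$ form the fan of a unique polyline.

The valleys cut $L$ into pieces, each the graph of a concave function. The points of $M$ lying on or directly below one piece form a {\it block} of $L$. By concavity, the convex hull of a block lies on or below its piece. Call a partial triangulation with the fan of $L$ {\it standard} (with respect to $A$) if it contains all sides of the convex hulls of the blocks of $L$. For a block of two points, we regard the segment between them as its only side and its only triangulation, so that $t=c_0=1$.

We will use the familiar fact that a maximal non-crossing set of segments on a point set in general position is a triangulation of it. Thus any non-crossing segments with ends in $M$ can be {\it completed} to a partial triangulation whose only vertices are these ends and the hull vertices of $M$.

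\begin{lemma}\label{lemmain}
For every hull vertex $A$, at least $W_n$ partial triangulations of $M$ are standard. In particular, $t(M)\geq W_n$.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $L$ be a polyline with blocks $M_1,\ldots,M_r$. Blocks do not contain $A$, so $t(M_j)\geq c_{|M_j|-2}$ by induction, or by our convention if $|M_j|=2$.

The convex hulls of the blocks overlap neither each other nor the fan of $L$. Choose a partial triangulation of each block, add the fan, and complete. The completion adds nothing inside the hulls of the blocks, so different choices give different standard triangulations with the fan of $L$. Their number is
$$\prod_{j=1}^r t(M_j)\ \geq\ \prod_{j=1}^r c_{|M_j|-2}\ \geq\ w(S(L)).$$
To see the last inequality, note that the ends of the pieces have indices in $S(L)\cup\{0,m+1\}$. Moreover, a point $P_i$ strictly between the ends of the $j$-th piece belongs to $M_j$ exactly when $i\notin S(L)$. So every run of $S(L)$ lies within one piece, the runs within the $j$-th piece have total length $|M_j|-2$, and we may apply $c_{a+b}\geq c_ac_b$.

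Now sum over $L$. By Lemmas~\ref{lembij} and~\ref{lemcat}, the total is at least $\sum_S w(S)=W_n$.
\end{proof}

\section{The extremal sets: proof of Theorem~\ref{thm1}}\label{sec2}

We begin with quasi-convex sets. Treating a point near a side as an ear of a convex polygon is in the spirit of the work of Hurtado and Noy \cite{HN} on almost-convex polygons.

\begin{lemma}\label{lemupper}
If $M$ is quasi-convex, then $t(M)\leq W_n$.
\end{lemma}

\begin{proof}
Assign to each interior point $P$ one side $QR$ to which it is close. Distinct points get distinct sides, because two points cannot each lie in the triangle spanned by $QR$ and the other. Inserting every $P$ between its $Q$ and $R$ extends the cyclic order of the hull vertices to a cyclic order on $M$.

View a partial triangulation $T$ as an abstract triangulated disc, and do the following for each interior point $P$ of $M$. If $T$ skips $P$, glue a new triangle $QPR$ to the boundary edge $QR$. If $T$ uses $P$, then the triangle of $T$ on the side $QR$ contains $P$ and therefore is $QPR$; delete it, together with the edge $QR$. Either way we still have a triangulated disc, with the path $QPR$ replacing $QR$ on its boundary.

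In the end all $n$ points lie on the boundary in the fixed cyclic order, so we obtain a triangulation of the $n$-gon. Its set of triangles is the symmetric difference of that of $T$ with the fixed set of triples $QPR$. Hence it determines $T$.
\end{proof}

\begin{lemma}\label{lemextra}
If $M$ is not quasi-convex, then for some hull vertex $A$ there is a partial triangulation that is not standard.
\end{lemma}

\begin{proof}
Let $X$ be an interior point that is close to no side, and let $\Delta$ be a triangle of hull vertices containing it. The set $M$ has a fifth point $V$, since otherwise $X$ would be close to the sides of $\Delta$. The ray $VX$ leaves $\Delta$ through some side, and $X$ lies in the triangle spanned by $V$ and this side. Let $A$ be the vertex of $\Delta$ opposite to this side. Then $X$ is an interior point of $M\setminus\{A\}$.

Pass to the picture of Section~\ref{sec1} for this $A$. Let $M_1$ consist of $X$ and the points to its left, and $M_2$ of $X$ and the points to its right. The upper boundaries of $\co(M_1)$ and $\co(M_2)$ together form a polyline $L$ with no $P_i$ strictly above it. If $X$ were a peak, then $L$ would be concave and $X$ would be a hull vertex of $M\setminus\{A\}$. So $X$ is the only valley of $L$, and the blocks of $L$ are $M_1$ and $M_2$.

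Let $QR$ be the side of $\co(M)$ directly below $X$, with $Q\in M_1$ and $R\in M_2$. All other points lie above the line $QR$. The segments $QX\subseteq\co(M_1)$ and $XR\subseteq\co(M_2)$ lie on or below $L$, and hence so does the triangle $QXR$. Since $X$ is not close to $QR$, some triangle $QRZ$ with $Z\in M\setminus\{Q,R\}$ misses $X$. Here $Z\neq A$, as $X$ lies in $QRA$, so by symmetry we may assume $Z\in M_1$. There are two cases (see Figure~\ref{fig}).

\smallskip
{\it Case 1: some point of $M_1$ lies below the line $QX$.} Then so does some vertex $Y$ of $\co(M_1)$. Being to the left of $X$ and above the line $QR$, the point $Y$ is inside the triangle $QXR$. So it is neither a vertex of $L$ nor a hull vertex of $M$. Completing the fan of $L$ gives a triangulation that skips $Y$, and thus is not standard.

\smallskip
{\it Case 2: no point of $M_1$ lies below the line $QX$.} Then $QX$ is a side of $\co(M_1)$. As $Z$ is above the line $QX$ and $R$ is below it, the segment $ZR$ meets this line at a point $O$. The point $O$ is above the line $QR$, hence to the right of $Q$. It is to the left of $X$, since otherwise $X$ would lie on the segment $QO$ and so in the triangle $QRZ$. Thus $ZR$ crosses the side $QX$. Furthermore, $ZO$ lies in $\co(M_1)$ and $OR$ lies in the triangle $QXR$, so $ZR$ never rises above $L$. We may therefore add $ZR$ to the fan of $L$ and complete. The resulting triangulation lacks $QX$, and thus is not standard.
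\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \s in {0,7.5}{
\begin{scope}[xshift=\s cm]
\filldraw[fill=gray!20] (3,2)--(4.5,3)--(5.6,1.8)--(5,0)--cycle;
\end{scope}}
\filldraw[fill=gray!20] (0,1.6)--(1.4,3)--(3,2)--(2.4,0.8)--(1,0)--cycle;
\draw[dashed] (1,0)--(3,2);
\fill (2.4,0.8) circle (2pt) node[right]{$Y$};
\begin{scope}[xshift=7.5cm]
\filldraw[fill=gray!20] (0,1.6)--(1.4,3)--(3,2)--(1,0)--cycle;
\draw[dashed] (0,1.6)--(5,0);
\node[left] at (0,1.6) {$Z$};
\node at (2.05,0.6) {$O$};
\end{scope}
\foreach \s in {0,7.5}{
\begin{scope}[xshift=\s cm]
\draw (1,0)--(5,0);
\draw[very thick] (0,1.6)--(1.4,3)--(3,2)--(4.5,3)--(5.6,1.8);
\foreach \x/\y in {0/1.6,1.4/3,3/2,4.5/3,5.6/1.8}{
  \draw[gray] (\x,\y)--(\x,3.7);
  \fill (\x,\y) circle (2pt);}
\fill (1,0) circle (2pt) node[below]{$Q$};
\fill (5,0) circle (2pt) node[below]{$R$};
\node at (3.25,2.55) {$X$};
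\node at (1.35,1.9) {$M_1$};
\node at (4.55,1.8) {$M_2$};
\end{scope}}
\end{tikzpicture}
\caption{Cases 1 and 2 of Lemma~\ref{lemextra}. The polyline $L$ is bold, and the vertical edges lead to $A$.}
\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Lemma~\ref{lemmain} gives $t(M)\geq W_n$. If $M$ is quasi-convex, equality holds by Lemma~\ref{lemupper}. Otherwise, for the vertex $A$ from Lemma~\ref{lemextra}, there are at least $W_n$ standard triangulations and at least one that is not standard, so $t(M)>W_n$.
\end{proof}

\end{document}
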